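\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\def\R{\mathbb R}
\def\P{\mathbb P}
\def\D{\mathcal D}
\def\C{\mathcal C}
\def\sgn{\operatorname{sgn}}
\def\erf{\operatorname{erf}}
\def\sech{\operatorname{sech}}

\begin{document}

\title{\bf Finite Lifetime of Miscible Fingering and Rayleigh--Taylor Convection in a Cylinder}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The large time behavior of an unstable interface between two miscible fluids is studied in an infinite cylinder. The flow obeys either Darcy's law with concentration dependent viscosity or the Boussinesq equations. For every weak solution, at every Rayleigh or P\'eclet number, we prove that the convection dies out exponentially after an explicit time. For thin initial layers and large $\ell$ this time is asymptotically at most $0.764\,\ell^2$, where $1/\ell$ is Taylor's critical gradient. The squared width of the mixing zone differs from that of pure diffusion by $O(\ell^2)$ for all time, and the concentration converges uniformly to the error function at the rate $1/t$. Both bounds of order $\ell^2$ are optimal. The proof is based on an energy estimate for the distance from the mean profile to a slowly increasing family of convex sets.
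\end{abstract}

\section{Introduction}

Consider two miscible fluids in the cylinder $\Omega=\Sigma\times\R\subset\R^d$, $d=2,3$, governed by
\begin{equation}
c_t+u\cdot\nabla c=\Delta c,\qquad \operatorname{div}u=0,\qquad c\to\pm1\ \text{ as } z\to\pm\infty, \tag{1.1}
\end{equation}
with $\partial_nc=0$ on $\partial\Omega$. Here $(x,z)\in\Sigma\times\R$, the cross section $\Sigma$ is a bounded connected smooth domain, $c\in[-1,1]$ is the concentration, and $u$ is the velocity, whose axial component is $u_d$. The unit of length is the size of $\Sigma$, and the unit of time is the diffusion time across it.

We treat two laws for the velocity. The first is Darcy's law
\begin{equation}
\mu(c)u+\nabla p=-R\,b(c)e_z,\qquad u\cdot n|_{\partial\Omega}=0, \tag{1.2}
\end{equation}
where $\mu$ and $b$ are smooth on $[-1,1]$, normalized by $\mu\ge1$ and $|b'|\le1$. In this case $\Sigma$ may also be a flat torus. The choice $\mu=1$, $b=c$ describes gravitational fingering in a porous medium. Displacement at mean speed $U$ of fluids with viscosity $\mu(c)$ and weight $G(c)$, that is, Peaceman's model of viscous fingering, takes the form (1.2) in the moving frame with $Rb=U\mu+G$. The second law is the Boussinesq equation
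\begin{equation}
\sigma^{-1}(u_t+u\cdot\nabla u)+\nabla p=\Delta u-R\,c\,e_z,\qquad u|_{\partial\Omega}=0, \tag{1.3}
\end{equation}
with Schmidt number $\sigma>0$. It describes Rayleigh--Taylor mixing in a vertical pipe. In both cases $R>0$ is arbitrary.

These systems have the planar solution $u=0$, $c=\erf(z/2\sqrt t)$. For large $R$ it is strongly unstable, and fingers of each fluid invade the other. How fast the mixing zone can grow is a classical question. For gravitational fingering, Menon--Otto \cite{MO1} proved that its width grows at most linearly as $t\to\infty$, with a constant independent of the cross section. Better speeds for reduced models were obtained in \cite{MO1,MO2,YS}. For inviscid miscible fluids, Kalinin--Menon--Wu \cite{KMW} bounded the width by $Ct^2$, and by $Ct^{3/2}$ at fixed cross section through a transverse Poincar\'e inequality. They pointed out that sharp bounds on the mixing zone remain a challenge for both instabilities. Petrova--Tikhomirov--Efendiev \cite{PTE} constructed terraces of traveling waves, which spread linearly forever, in a two-tubes model without diffusion between the tubes.

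On the other hand, the physical literature predicts that fingering in a confined geometry comes to an end. Taylor \cite{Taylor} found that an adverse gradient in a vertical tube is linearly stable below a critical value, and Wooding \cite{Wooding} found the same for a porous column. Nijjer--Hewitt--Neufeld \cite{NHN} observed the shutdown of viscous fingering numerically and described it by a reduced model. To our knowledge, shutdown has not been proved for general solutions, and no bound better than the linear one was known for (1.1)--(1.2).

In this paper we prove that shutdown takes place for all weak solutions, without any smallness condition, and we determine the optimal order in $R$ of its time and of the total convective mixing. In particular, the true growth of the mixing zone at fixed cross section is $\sqrt t$. For a fixed comparison profile of subcritical slope, our energy inequality is the one of Joseph's stability theory \cite{Joseph} and of the background method \cite{DC}. It shows that the dissipation is integrable in time. To get a lifetime, we compare at each instant with the nearest profile of slope at most $g(t)$, and we let $g(t)$ increase. This produces an extra damping term, which is sublinear in the energy and drives it to an almost complete extinction in finite time.

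We close the introduction with the decomposition used throughout. The measure $dx$ is normalized so that $\Sigma$ has measure one, and $\|\cdot\|$ is the $L^2$ norm. Write
$$
c=\bar c+\tilde c,\qquad \bar c(z,t)=\int_\Sigma c\,dx .
$$
Let $H$ and $V$ be the closures in $L^2$ and $H^1$ of the smooth solenoidal fields with compact support in $\Omega$, and let $\P$ be the orthogonal projection onto $H$. Fields in $H$ are orthogonal to all square integrable gradients, so $\bar u_d=0$ for $u\in H$. Averaging (1.1) over $\Sigma$ gives
\begin{equation}
\bar c_t=(\bar c_z+f)_z,\qquad f=-\int_\Sigma u_d\,c\,dx=-\int_\Sigma u_d\,\tilde c\,dx, \tag{1.4}
\end{equation}
where $f$ is the convective flux.

\section{Main result}

We first recall the critical gradient. Let $\lambda$ be the first nonzero Neumann eigenvalue of $-\Delta_x$ on $\Sigma$, and let $\lambda_D$ be the first Dirichlet eigenvalue. In the Darcy case, set $R_c=\lambda$ and $\omega=\lambda$. In the Boussinesq case, set $\omega=\frac12\min\{\lambda,\sigma\lambda_D\}$ and
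\begin{equation}
R_c=\inf\left\{\frac{\|\nabla_xy\|^2\|\nabla_x\vartheta\|^2}{(\int_\Sigma y\vartheta\,dx)^2}:\ y\in H^1_0(\Sigma),\ \int_\Sigma y\,dx=0,\ \vartheta\in H^1(\Sigma)\right\}>0. \tag{2.1}
\end{equation}
For the unit disc, (2.1) is Taylor's number $R_c\approx68$. The critical gradient is $R_c/R$, and we put
$$
\ell=\max\{R/R_c,\,1\}.
$$

Let $c_*(z)=\sgn z$. The initial data are assumed to satisfy
\begin{equation}
|c_0|\le1,\qquad \int_\Omega|z|\,|c_0-c_*|<\infty,\qquad \int_\Omega(c_0-c_*)=0, \tag{2.2}
\end{equation}
and $u_0\in H$ in the Boussinesq case. The last condition in (2.2) only fixes the origin of $z$.

By a {\it weak solution} we mean a pair $(c,u)$ taking these data such that, on every finite time interval,
$$
|c|\le1,\qquad c-\tanh z\in C(L^2)\cap L^2(H^1),\qquad u\in L^\infty(H),
$$
and (1.1) holds in $L^2((H^1)')$. In the Darcy case we require $\P[\mu(c)u+R(b(c)-b(\bar c))e_z]=0$. In the Boussinesq case we require that $u\in L^2(V)$ be weakly continuous in $H$, solve (1.3) against solenoidal test fields, and satisfy Leray's strong energy inequality
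\begin{equation}
\frac1{2\sigma}\|u(t)\|^2+\int_s^t\|\nabla u\|^2\le\frac1{2\sigma}\|u(s)\|^2+R\int_s^t\!\!\int_\R f \tag{2.3}
\end{equation}
for $s=0$, almost all $s>0$, and all $t\ge s$. This is the class given by the usual regularization and compactness arguments; for the strong energy inequality in unbounded domains, cf. \cite{FKS}. No particular construction, uniqueness or further regularity is used below.

The size of the data enters through
$$
I_0=\|c_0-c_*\|^2+\frac{\|u_0\|^2}{\sigma R_c\ell^2},\qquad L=\ell+\sqrt{3\ell I_0/2},
$$
where the term with $u_0$ is omitted in the Darcy case. Note that $L/\ell\to1$ when $I_0/\ell\to0$. As in \cite{MO1}, the mixing zone is measured by the potential energy. Its half width $a(t)$ is defined by
$$
a(t)^2=3\int_\Omega z\,(c_*-c)=3\int_\Omega|z|\,|c_*-c|,
$$
so that the profile which is linear from $(-a,-1)$ to $(a,1)$ has half width $a$. Finally, let
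$$
\tau_*=\Big(\frac{1125}{256\pi^2}\Big)^{1/3}=0.7636\ldots,\qquad T_\theta=\frac{\tau_*L^2}{\theta^2},\quad 0<\theta<1 .
$$

\medskip
\noindent{\bf Theorem 2.1.} {\it Every weak solution of (1.1)--(1.2), or of (1.1) and (1.3), has the following properties.

\noindent{\rm(i)} For each $\theta\in(0,1)$ and all $t\ge T_\theta$,
\begin{equation}
\|u(t)\|+\ell\|\tilde c(t)\|+\ell\|\tilde c(t+1)\|_{L^\infty}\le C_\theta L^{-2}e^{-(1-\theta)\omega(t-T_\theta)}. \tag{2.4}
\end{equation}
{\rm(ii)} For all $t\ge0$,
\begin{equation}
|a(t)^2-a(0)^2-6t|\le4L^2. \tag{2.5}
\end{equation}
{\rm(iii)} For all $t>0$,
\begin{equation}
\Big\|c(t)-\erf\Big(\frac z{2\sqrt t}\Big)\Big\|_{L^\infty}\le C\,\frac{a(0)^2+L^2}{t}. \tag{2.6}
\end{equation}
The constant $C$ depends only on $\Sigma$ and $\sigma$, and $C_\theta$ depends in addition on $\theta$.}

\medskip
The next theorem shows that the order $\ell^2$ cannot be lowered in (i) or (ii), even when $I_0/\ell$ is arbitrarily small.

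\medskip
\noindent{\bf Theorem 2.2.} {\it Let $\eta>0$. In the Darcy case assume $\mu=1$, $b=c$.

\noindent{\rm(i)} There exist $\tau,\delta_0>0$ such that, for all large $\ell$, there are data with $I_0\le\eta\ell$ for which every weak solution satisfies
$$
\|u(\tau\ell^2)\|\ge\delta_0 .
$$
In the Darcy case, $\tau$ can be any number in $(0,1/\pi)$.

\noindent{\rm(ii)} In the Darcy case with $\Sigma=\R/2\pi\mathbb Z$, there exists $\delta_1>0$ such that, for all $R=\ell\ge1$, there are data with $I_0\le\eta\ell$ for which every weak solution satisfies
$$
a(t)^2\ge a(0)^2+6t+\delta_1\ell^2,\qquad t\ge1 .
$$}

\noindent{\bf Remark.} By (2.5), $a(t)/\sqrt{6t}\to1$. Hence the linear growth allowed by \cite{MO1} is always transient, and the full equations have no expanding terrace of traveling waves. For gravitational fingering from thin layers, the longest possible lifetime of convection is asymptotically between $\ell^2/\pi\approx0.318\,\ell^2$ and $0.764\,\ell^2$. The lower value is the time at which the slope of the error function falls to $1/\ell$. We do not know the exact constant. The rate in (2.6) is attained by $\erf(z/2\sqrt{t+t_0})$.

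Our bounds depend on the cross section. They do not address the speed of the fingers at early times, for which \cite{MO1,MO2} remain the relevant results, nor the inviscid model of \cite{KMW}.

\section{Reformulated system}

In this section we reduce both models to the same three inequalities and introduce the energy. In the Darcy case, set
$$
N=\|\tilde c\|^2,\qquad \D=\|\nabla\tilde c\|^2 .
$$
In the Boussinesq case, with $\alpha=1/(R_c\ell^2)$, set
$$
N=\|\tilde c\|^2+\frac\alpha\sigma\|u\|^2,\qquad \D=\frac12\big(\|\nabla\tilde c\|^2+\alpha\|\nabla u\|^2\big).
$$
We will show in Subsection 4.1 that
\begin{equation}
\frac12N_t+\D\le\int_\R f\bar c_z\,dz,\qquad \|f\|_{L^1}\le\ell\,\D,\qquad \D\ge\omega N, \tag{3.1}
\end{equation}
and that
\begin{equation}
\|f\|\le\|u\|\le C\ell\sqrt N. \tag{3.2}
\end{equation}
From now on, a differential inequality in time means its integrated form from $s$ to $t$, for the pairs $(s,t)$ allowed in (2.3).

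If $|\bar c_z|$ stayed below $1/\ell$, then (3.1) would give the decay of $N$. No pointwise bound on $\bar c_z$ is available, so we measure its excess in an integral sense. For $g>0$, let
$$
\C_g=\{\varphi\in c_*+L^2(\R):\ \|\varphi_z\|_{L^\infty}\le g\}.
$$
This is a nonempty closed convex subset of $c_*+L^2(\R)$, invariant under translations. Denote by $\Pi_g$ the nearest point projection onto it, and set
$$
e(m,g)=\|m-\Pi_gm\|^2,\qquad E_g(t)=e(\bar c(t),g)+N(t).
$$
The function $\varphi=\max\{-1,\min\{gz,1\}\}$ belongs to $\C_g$, and $\|\varphi-c_*\|^2=2/(3g)$. Since $I_0=\|\bar c_0-c_*\|^2+N(0)$, we have for $g\le1/\ell$
\begin{equation}
E_g(0)\le\Big(\sqrt{\frac2{3g}}+\sqrt{I_0}\Big)^2\le\frac{2L^2}{3g\ell^2}. \tag{3.3}
\end{equation}

Theorem 2.1 will be deduced from the following statement.

\medskip
\noindent{\bf Theorem 3.1.} {\it Every weak solution satisfies
\begin{equation}
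\int_0^\infty\|f(t)\|_{L^1}\,dt\le\frac43L^2. \tag{3.4}
\end{equation}
Moreover, for $\theta\in(0,1)$, $\nu=(1-\theta)\omega$ and $t\ge T_\theta$,
\begin{equation}
E_{\theta/\ell}(t)\le C\nu^{-7/2}\ell^{-2}L^{-4}e^{-2\nu(t-T_\theta)}, \tag{3.5}
\end{equation}
with an absolute constant $C$.}

\section{A priori estimate}

We begin with three lemmas. The first collects the properties of the projection.

\medskip
\noindent{\bf Lemma 4.1.} {\it The map $(m,g)\mapsto\Pi_gm$ is continuous on $(c_*+L^2)\times(0,\infty)$. If $m_z\in L^2$, then $r=m-\Pi_gm$ belongs to $H^1$, and}
\begin{equation}
\|r_z\|^2\le\int r_zm_z\,dz,\qquad \|r_z\|\le\|m_z\|. \tag{4.1}
\end{equation}

\noindent{\it Proof.} The point $\varphi=\Pi_gm$ is characterized by $\langle r,\varphi'-\varphi\rangle\le0$ for all $\varphi'\in\C_g$. This makes $\Pi_g$ nonexpansive, and gives for $g<g'$
$$
\|\Pi_gm-\Pi_{g'}m\|^2\le e(m,g)-e(m,g').
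$$
The function $e(m,\cdot)$ is finite and convex, because $(1-k)\C_g+k\C_{g'}\subset\C_{(1-k)g+kg'}$ for $0\le k\le1$. Hence it is continuous, and the first assertion follows.

Let $\delta_\epsilon m=m(\cdot+\epsilon)-m$. Since $\Pi_g$ commutes with translations, adding the variational inequalities for $m$ and $m(\cdot+\epsilon)$ yields $\langle\delta_\epsilon r,\delta_\epsilon\varphi\rangle\ge0$. That is, $\|\delta_\epsilon r\|^2\le\langle\delta_\epsilon r,\delta_\epsilon m\rangle$. Dividing by $\epsilon^2$ and letting $\epsilon\to0$ gives $r\in H^1$ and (4.1). \hfill$\Box$

\medskip
The second lemma is an interpolation inequality, proved by the Fourier splitting of Nash \cite{Nash}. For $r\in H^1(\R)$, set
$$
M(r)=M_0\|r\|^{5/2}\|r_z\|^{-3/2},\qquad M_0^4=\frac{243\pi^2}{125},\qquad M(0)=0 .
$$

\noindent{\bf Lemma 4.2.} {\it For each $r\in H^1(\R)$ there is $\psi\in L^2(\R)$ with $|\psi_z|\le1$ and $\langle r,\psi\rangle\ge M(r)$.}

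\medskip
\noindent{\it Proof.} Let $r\ne0$ and $k^2=5\|r_z\|^2/(3\|r\|^2)$. Define $r_k$ by $\hat r_k=(1-\xi^2/k^2)_+\hat r$. Then
$$
X:=\langle r,r_k\rangle\ge\|r\|^2-k^{-2}\|r_z\|^2=\tfrac25\|r\|^2 .
$$
By the Cauchy inequality,
$$
\|(r_k)_z\|_{L^\infty}^2\le\frac X{2\pi}\int_{-k}^k\xi^2\Big(1-\frac{\xi^2}{k^2}\Big)d\xi=\frac{2k^3}{15\pi}X .
$$
Thus $\psi=(2k^3X/15\pi)^{-1/2}r_k$ satisfies $|\psi_z|\le1$, and
$$
\langle r,\psi\rangle^2=\frac{15\pi X}{2k^3}\ge\frac{3\pi\|r\|^2}{k^3}=M(r)^2. \eqno\Box
$$

The third lemma is Nash's smoothing estimate, which does not depend on the drift.

\medskip
\noindent{\bf Lemma 4.3.} {\it Let $u\in L^2(0,1;H)$, and let $w\in C(L^2)\cap L^2(H^1)$ be a bounded weak solution of $w_t+u\cdot\nabla w-\Delta w=F$ with the Neumann condition. Then}
$$
\|w(1)\|_{L^\infty}\le C(\Sigma)\big(\|w(0)\|+\|F\|_{L^\infty(0,1;L^2)}\big).
$$

\noindent{\it Proof.} Suppose first that $u$ is smooth, solenoidal and compactly supported. The drift drops out of the $L^1$ and $L^2$ estimates for the homogeneous equation and its adjoint. By the inequality $\|w\|^{2+4/d}\le C\|w\|_{H^1}^2\|w\|_{L^1}^{4/d}$, Nash's argument \cite{Nash} bounds the solution operator from $L^2$ to $L^\infty$ by $C(t-s)^{-d/4}$ for $0<t-s\le1$. As $d/4<1$, Duhamel's formula gives the assertion.

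In general, take such drifts $u^n\to u$ in $L^2(0,1;H)$, and let $w^n$ solve the equation with drift $u^n$ and the same data and source. The energy estimate gives
$$
\|w^n(1)-w(1)\|^2\le\|w\|_{L^\infty}^2\int_0^1\|u^n-u\|^2dt\to0 ,
$$
so the bound passes to the limit. \hfill$\Box$

\subsection{Estimate on the fluctuation}

We now prove (3.1) and (3.2). Since $c$ is bounded, $\tilde c^2\in H^1$ for almost every $t$, and therefore $\int u\cdot\nabla\tilde c^2=0$. Testing (1.1) with $\tilde c$ gives
\begin{equation}
\frac12\big(\|\tilde c\|^2\big)_t+\|\nabla\tilde c\|^2=-\int_\Omega u_d\,\tilde c\,\bar c_z=\int_\R f\bar c_z\,dz. \tag{4.2}
\end{equation}
The inequality $\D\ge\omega N$ is the Poincar\'e inequality on $\Sigma$, and $\|f\|\le\|u\|$ follows from $|c|\le1$.

In the Darcy case, testing (1.2) with $u$ yields $\|u\|\le R\|\tilde c\|$. Hence
$$
\|f\|_{L^1}\le R\|\tilde c\|^2\le\ell\|\nabla\tilde c\|^2,
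$$
and (3.1), (3.2) follow.

In the Boussinesq case, (3.2) holds by the definition of $N$. Applying (2.1) on almost every cross section, we get
$$
\|f\|_{L^1}\le R_c^{-1/2}\|\nabla u\|\,\|\nabla\tilde c\|=\ell\sqrt\alpha\,\|\nabla u\|\,\|\nabla\tilde c\|\le\ell\,\D .
$$
Multiply (2.3) by $\alpha$ and add it to (4.2). Since $\alpha R\le1/\ell$,
$$
\frac12N_t+2\D\le\int f\bar c_z\,dz+\ell^{-1}\|f\|_{L^1}\le\int f\bar c_z\,dz+\D ,
$$
which completes the proof of (3.1).

\subsection{Estimate on the mean}

Let $g(t)$ be a positive nondecreasing $C^1$ function, and write
$$
\varphi(t)=\Pi_{g(t)}\bar c(t),\qquad r=\bar c-\varphi,\qquad e(t)=\|r(t)\|^2,\qquad E(t)=e(t)+N(t).
$$
On finite time intervals, $r\in C(L^2)\cap L^2(H^1)$ by Lemma 4.1, and $\bar c_t\in L^2(H^{-1})$ by (1.4). We claim that
\begin{equation}
\frac12e_t+g'M(r)\le\langle\bar c_t,r\rangle. \tag{4.3}
\end{equation}

For $\epsilon>0$, split $e(t+\epsilon)-e(t)=J_1+J_2$, where
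$$
J_1=e(\bar c(t+\epsilon),g(t+\epsilon))-e(\bar c(t),g(t+\epsilon)),\qquad J_2=e(\bar c(t),g(t+\epsilon))-e(\bar c(t),g(t)).
$$
The squared distance to a closed convex set is convex, with gradient $2(m-\Pi_gm)$. Thus
$$
J_1\le2\langle r(t+\epsilon),\bar c(t+\epsilon)-\bar c(t)\rangle .
$$
After division by $\epsilon$, the right hand side tends to $2\langle\bar c_t,r\rangle$ in $L^1_{loc}$.

Next, $J_2\le0$ because the sets $\C_g$ increase with $g$. Fix $t$ with $r(t)\in H^1$, take $\psi$ from Lemma 4.2, and put $\epsilon'=g(t+\epsilon)-g(t)$. Then $\varphi(t)+\epsilon'\psi\in\C_{g(t+\epsilon)}$, so that
$$
J_2\le\|r-\epsilon'\psi\|^2-\|r\|^2,\qquad \limsup_{\epsilon\to0}J_2/\epsilon\le-2g'M(r).
$$
Integrating against a nonnegative test function of $t$ and applying Fatou's lemma to $J_2$, we obtain (4.3) in the sense of distributions. Since $e(t)$ is continuous, the integrated form holds for all $0\le s<t$.

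By (1.4), (4.1) and (3.1),
$$
\begin{aligned}
\langle\bar c_t,r\rangle&=-\int\bar c_zr_z\,dz-\int f\bar c_z\,dz+\int f\varphi_z\,dz\\
&\le-\|r_z\|^2-\int f\bar c_z\,dz+g\ell\,\D .
\end{aligned}
$$
The term $\int f\bar c_z$ cancels when we add (4.3) to the first inequality in (3.1). Moreover, the inequality of the arithmetic and geometric means gives
$$
\|r_z\|^2+g'M(r)\ge7\Big(\frac{\|r_z\|^2}3\Big)^{3/7}\Big(\frac{g'M(r)}4\Big)^{4/7}=A\,(g')^{4/7}e^{5/7},
$$
where the constant $A$ is determined by
\begin{equation}
\Big(\frac47A\Big)^7=\frac{4^3}{3^3}M_0^4=\frac{576\pi^2}{125}. \tag{4.4}
\end{equation}
We have arrived at the main estimate
\begin{equation}
\frac12E_t+A\,(g')^{4/7}e^{5/7}+(1-g\ell)\D\le0. \tag{4.5}
\end{equation}

\section{The proof of Theorems 3.1 and 2.1}

\noindent{\it Proof of Theorem 3.1.} Take first $g\equiv1/(2\ell)$. By (4.5) and (3.3),
$$
\int_0^\infty\D\,dt\le E(0)\le\frac{4L^2}{3\ell},
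$$
and (3.4) follows from $\|f\|_{L^1}\le\ell\D$.

For (3.5), write $T=T_\theta$ and choose
$$
g(0)=\frac\theta{3\ell},\qquad g'(t)=\beta e^{-\nu(t-T)_+},\qquad \beta=\frac{2\theta}{3\ell\,(T+\nu^{-1})} .
$$
Then $g(t)\le\theta/\ell$ for all $t$, so that $(1-g\ell)\D\ge\nu N$. Define the comparison function $y$ and its rate $\rho$ by
$$
y(t)=\Big[A\beta^{4/7}\Big(\frac1\nu+\frac47(T-t)_+\Big)\Big]^{7/2}e^{-2\nu(t-T)_+},\qquad \rho(t)=\Big(\frac1\nu+\frac47(T-t)_+\Big)^{-1}.
$$
Direct computation shows that
$$
y'=-2\rho y,\qquad A(g')^{4/7}=\rho\,y^{2/7},\qquad \rho\le\nu .
$$
By (4.4), the definition of $T$ and (3.3),
$$
y(0)^2\ge\frac{576\pi^2}{125}\beta^4(T+\nu^{-1})^7\ge\frac{576\pi^2}{125}\Big(\frac{2\theta}{3\ell}\Big)^4T^3=\frac{4L^6}{\theta^2\ell^4}\ge\frac{4L^4}{\theta^2\ell^2}\ge E(0)^2 .
$$
Also,
$$
A(g')^{4/7}e^{5/7}+\nu N\ge\rho\big(\min\{e,y\}+N\big)\ge\rho\min\{E,y\}.
$$
Hence (4.5) implies
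\begin{equation}
(E-y)(t)\le(E-y)(s)+2\int_s^t\rho\,(y-E)_+\,dt' \tag{5.1}
\end{equation}
for all $t\ge s$ and all $s$ in a set $S$ of full measure containing $0$.

Fix $t>0$, and let $s_*$ be the supremum of those $s\in S\cap[0,t)$ for which $E(s)\le y(s)$. The integrand in (5.1) is bounded and vanishes almost everywhere on $(s_*,t)$. Letting $s\to s_*$ along such points gives $E(t)\le y(t)$. Finally, $E_{\theta/\ell}(t)\le E(t)$, and
$$
y(T)=(A/\nu)^{7/2}\beta^2,\qquad \beta\le\ell^{-1}L^{-2}.
$$
This proves (3.5). \hfill$\Box$

\medskip
\noindent{\it Proof of Theorem 2.1.} The $L^2$ bounds in (2.4) follow from (3.5) and (3.2). For the $L^\infty$ bound, fix $t\ge T_\theta$ and let $\varphi$ solve $\varphi_t=\varphi_{zz}$ on $[t,t+1]$ with initial value $\Pi_{\theta/\ell}\bar c(t)$. Then $\varphi$ is bounded and $|\varphi_z|\le1/\ell$. The difference $w=c-\varphi$ satisfies
$$
w_t+u\cdot\nabla w-\Delta w=-u_d\varphi_z,\qquad \|w(t)\|^2\le E_{\theta/\ell}(t).
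$$
By Lemma 4.3 and (3.2),
$$
\|\tilde c(t+1)\|_{L^\infty}\le2\|w(t+1)\|_{L^\infty}\le C\sup_{[t,t+1]}E_{\theta/\ell}^{1/2},
$$
which gives (i).

For (ii), take an odd function $\chi\in C_c^\infty(\R)$ such that $\chi(z)=z$ near $0$ and $\chi(z)/z$ is nonincreasing in $|z|$. Let $\chi_n(z)=n\chi(z/n)$. Testing (1.4) with $\chi_n$ yields
$$
\frac d{dt}\int\chi_n(c_*-\bar c)\,dz=2-\int\chi_n''(\bar c-c_*)\,dz+\int\chi_n'f\,dz .
$$
Since $\|\chi_n''\|=O(n^{-1/2})$, monotone and dominated convergence give
\begin{equation}
a(t)^2=a(0)^2+6t+3\int_0^t\!\!\int_\R f\,dz\,dt'. \tag{5.2}
\end{equation}
Now (2.5) follows from (3.4).

For (iii), we may assume $t\ge16L^2$, since the left hand side of (2.6) never exceeds $2$. As in the theory of viscous contact waves, cf. \cite{HXY}, we use the anti-derivative
$$
\Phi_0(z)=\int_{-\infty}^z(\bar c_0-c_*)\,dz' .
$$
By (2.2), $\Phi_0\ge0$ and $\|\Phi_0\|_{L^1}=a(0)^2/3$. With $G$ the heat kernel on $\R$, (1.4) gives
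$$
\bar c(t)-\erf\Big(\frac z{2\sqrt t}\Big)=G_z(t)*\Phi_0+\int_0^tG_z(t-s)*f(s)\,ds .
$$
Because $\|G_z(t)\|_{L^\infty}\le C/t$, the first term and the integral over $(0,t/2)$ are bounded by $C(a(0)^2+L^2)/t$, by (3.4).

Since $T_{1/2}\le t/4$, (2.4) gives $\|f(s)\|\le\|u(s)\|\le Ce^{-\omega t/8}$ for $s\ge t/2$. As $\|G_z(t)\|\le Ct^{-3/4}$, the integral over $(t/2,t)$ is at most $Ct^{1/4}e^{-\omega t/8}\le C/t$. By (2.4), $\|\tilde c(t)\|_{L^\infty}\le C/t$ as well. Since $L\ge1$, this proves (2.6). \hfill$\Box$

\section{The proof of Theorem 2.2}

In this section $R=R_c\ell$, and $\mu=1$, $b=c$ in the Darcy case. Constants may depend on $\Sigma,\sigma,\eta,\tau$, but not on $\ell$. The assertions become stronger when $\eta$ decreases, so we take $\eta<1$ as small as needed.

For (i), we seed a planar layer with an exponentially small perturbation which becomes visible only at the time $t_1=\tau\ell^2$. Let $h$ solve
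$$
h_t=h_{zz},\qquad h(z,0)=\tanh\frac z{\eta\ell},
$$
and put $q=\ell h_z$ and $\Gamma(t)=q(0,t)$. The function $q(\cdot,0)=\eta^{-1}\sech^2(z/\eta\ell)$ is positive, has a positive Fourier transform, and satisfies $|\partial_z^jq|\le C_j\ell^{-j}q$. The heat flow preserves these properties. Therefore $\Gamma$ is decreasing, and
\begin{equation}
0<q\le\Gamma\le\eta^{-1},\qquad (\Gamma-q)_t\le0,\qquad |\partial_z^j\partial_t^k\sqrt q\,|\le C_{jk}\ell^{-j-2k}\sqrt q. \tag{6.1}
\end{equation}
The second inequality follows from $(\Gamma-q)_t=-\frac1{2\pi}\int\xi^2\hat q\,(1-\cos\xi z)\,d\xi$. The number $\Gamma(t_1)$ does not depend on $\ell$, and it tends to $(\pi\tau)^{-1/2}$ as $\eta\to0$.

Write $c=h+w/\ell$. Then
\begin{equation}
w_t+u\cdot\nabla w+qu_d=\Delta w, \tag{6.2}
\end{equation}
and, in the two cases respectively,
\begin{equation}
u=-\lambda\P(we_z),\qquad\quad \sigma^{-1}(u_t+u\cdot\nabla u)+\nabla p=\Delta u-R_cwe_z. \tag{6.3}
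\end{equation}

\subsection{Linear estimate}

Let $(W,v)$ solve (6.2)--(6.3) with the quadratic terms removed. To symmetrize the system, set $\Theta=W/\sqrt q$. Then
$$
\Theta_t=\Delta\Theta-\sqrt q\,v_d+\mathcal R,\qquad \mathcal R=\frac{q_z}q\Theta_z-\frac{q_z^2}{4q^2}\Theta ,
$$
and
\begin{equation}
\|\mathcal R\|\le C\ell^{-1}\big(\|\Theta_z\|+\ell^{-1}\|\Theta\|\big). \tag{6.4}
\end{equation}
In the Darcy case, let $U=\Theta$, $|U|=\|\Theta\|$ and
$$
Q(t;U)=-\|\nabla\Theta\|^2+\lambda\|\P(\sqrt q\,\Theta e_z)\|^2 .
$$
In the Boussinesq case, let $U=(\Theta,v)$, $|U|^2=\|\Theta\|^2+(\sigma R_c)^{-1}\|v\|^2$ and
$$
Q(t;U)=-\|\nabla\Theta\|^2-R_c^{-1}\|\nabla v\|^2-2\int_\Omega\sqrt q\,\Theta v_d .
$$
In both cases $U_t=\mathcal S(t)U+\mathcal R$, where $\mathcal S(t)$ is the self-adjoint operator of the form $Q(t;\cdot)$, and $\mathcal R$ enters the first component only. The operator $\mathcal S(t)$ is a bounded smooth perturbation of a fixed operator. So for data in the form domain, $U$ is continuous in $H^1$ and $U_t$ is square integrable on finite intervals.

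Following Agmon--Nirenberg \cite{AN}, consider the quotient $n(t)=Q(t;U)/|U|^2$. Denote by $\dot Q$ the derivative of $Q$ in its first argument. We have
$$
n'|U|^2=\dot Q+2|(\mathcal S-n)U|^2+2\langle(\mathcal S-n)U,\mathcal R\rangle,
$$
and hence
\begin{equation}
n'\ge\frac{\dot Q-\frac12\|\mathcal R\|^2}{|U|^2},\qquad (\log|U|)'\ge n-\frac{\|\mathcal R\|}{|U|}. \tag{6.5}
\end{equation}
Moreover, $\|U\|_{H^1}\le C|U|$ whenever $n\ge0$. We will choose $U(0)$ and a function $\gamma(t)$, bounded below by a positive constant independent of $\ell$, so that for large $\ell$
\begin{equation}
n(t)\ge\tfrac45\gamma(t),\qquad 0\le t\le t_1. \tag{6.6}
\end{equation}
Fix a nonzero $\chi\in C_c^\infty(-1,1)$, and let $\chi_\ell(z)=\chi(z/\sqrt\ell)$. On its support, $q(z,0)=\eta^{-1}+O(1/\ell)$.

\medskip
{\it The Darcy case.} Given $\tau<1/\pi$, take $\eta$ so small that $\Gamma(t_1)>1$, and set $\gamma(t)=\lambda(\Gamma(t)-1)$. Let $\vartheta(x)$ be a normalized eigenfunction for $\lambda$. The equation preserves the form $\Theta=\phi(z,t)\vartheta(x)$, and on such functions the map $W\mapsto(\P(We_z))_d$ acts as $\mathcal K=\lambda(\lambda-\partial_z^2)^{-1}$. Therefore $\kappa=\gamma-n$ satisfies
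\begin{equation}
\kappa\|\phi\|^2=\|\phi_z\|^2+\lambda\int(\Gamma-q)\phi^2\,dz+\lambda\big\langle(1-\mathcal K)\sqrt q\,\phi,\sqrt q\,\phi\big\rangle. \tag{6.7}
\end{equation}
The symbol of $\lambda(1-\mathcal K)$ lies between $0$ and $\xi^2$. In particular $\|\phi_z\|^2\le\kappa\|\phi\|^2$, and the choice $\phi(0)=\chi_\ell$ gives $\kappa(0)\le C/\ell$. Differentiating the coefficients in (6.7) and using (6.1), we find
$$
\gamma'\|\phi\|^2-\dot Q\le2\|(\sqrt q\,\phi)_z\|\,\|((\sqrt q)_t\phi)_z\|\le C\ell^{-2}\big(\|\phi_z\|^2+\ell^{-2}\|\phi\|^2\big).
$$
Together with (6.4) and (6.5), this yields $\kappa'\le C\ell^{-2}(\kappa+\ell^{-2})$. So $\kappa\le C/\ell$ on $[0,t_1]$, and (6.6) holds.

\medskip
{\it The Boussinesq case.} Let $\gamma$ be the constant
\begin{equation}
\gamma=\sup\frac{2\eta^{-1/2}|\int_\Sigma\vartheta y\,dx|-\|\nabla_x\vartheta\|^2-R_c^{-1}\|\nabla_xy\|^2}{\|\vartheta\|^2+(\sigma R_c)^{-1}\|y\|^2}, \tag{6.8}
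\end{equation}
where $(\vartheta,y)$ ranges over the pairs in (2.1). It is finite, and it is positive because $\eta<1$. Choose $\vartheta\in C^\infty(\overline\Sigma)$ and $y\in C_c^\infty(\Sigma)$, both of mean zero, with $\int\vartheta y<0$ and with quotient larger than $\frac9{10}\gamma$. Write $y=\operatorname{div}_xF$ with $F\in C_c^\infty(\Sigma)$, and take
$$
\Theta(0)=\chi_\ell\vartheta,\qquad v(0)=(-\chi_\ell'F,\ \chi_\ell y)\in V .
$$
Then $n(0)\ge\frac9{10}\gamma$ for large $\ell$. As long as $n\ge0$, (6.1), (6.4) and (6.5) give $n'\ge-C\ell^{-2}$, with $C$ independent of $\tau$. Hence (6.6) holds if $\tau$ is small.

\medskip
In both cases, (6.4)--(6.6) imply $(\log|U|)'\ge\frac34\gamma$ for large $\ell$; in particular $U$ does not vanish. Multiply $U$ by a constant so that $|U(t_1)|=\delta$, where $\delta\in(0,1)$ is chosen below. Then, on $[0,t_1]$,
\begin{equation}
|U(t)|\le\delta\exp\Big(-\frac34\int_t^{t_1}\gamma\Big),\qquad \|W\|_{H^1}+\|v\|\le C|U|. \tag{6.9}
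\end{equation}
In addition, $\|W\|_{L^\infty}\le C|U|$ in the Darcy case, by the product form of $\Theta$, and $\|v\|_{H^1}\le C|U|$ in the Boussinesq case. Finally, $Q\le C\|v\|\,|U|$ in both cases, so (6.6) gives
\begin{equation}
\|v(t_1)\|\ge C^{-1}\delta. \tag{6.10}
\end{equation}

\subsection{Nonlinear estimate}

Take $c_0=h(\cdot,0)+W(0)/\ell$, and $u_0=v(0)$ in the Boussinesq case. The perturbation has zero mean on each cross section, is of size $O(e^{-\ell^2/C})$, and is supported in $|z|\le\sqrt\ell$, where $|h|\le1/2$. Thus (2.2) holds for large $\ell$, and
$$
I_0=(4\log2-2)\eta\ell+o(1)\le\eta\ell .
$$

Let $(c,u)$ be any weak solution with these data. We compare it with the linear solution in the manner of Guo--Strauss \cite{GS}. The differences $X=w-W$ and $Y=u-v$ vanish at $t=0$, and
$$
X_t+u\cdot\nabla X-\Delta X=-qY_d-u\cdot\nabla W .
$$

In the Darcy case, set $J=\|X\|^2$. Since $\bar Y_d=0$ and $\|Y\|\le\lambda\|\tilde X\|$, we have, for $0<\epsilon<1$,
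$$
\Big|\int qY_dX\Big|\le\lambda\Gamma\|\tilde X\|^2,\qquad \Big|\int Wu\cdot\nabla X\Big|\le\epsilon\|\nabla X\|^2+C_\epsilon|U|^2(|U|^2+J).
$$
Using $\|\nabla X\|^2\ge\lambda\|\tilde X\|^2$, we obtain
\begin{equation}
\frac12J_t\le(\gamma+C\epsilon+C_\epsilon\delta^2)J+C_\epsilon|U|^4. \tag{6.11}
\end{equation}

In the Boussinesq case, set
$$
J=\eta\|X\|^2+(\sigma R_c)^{-1}\|Y\|^2,\qquad \mathcal G=\eta\|\nabla X\|^2+R_c^{-1}\|\nabla Y\|^2 .
$$
Since $v\in C(V)$ and $v_t\in L^2(H)$, the field $v$ is an admissible test function in (1.3). The usual weak--strong computation, based on (2.3) with $s=0$, gives in integrated form from $0$
$$
\frac12J_t+\mathcal G\le-\int(\eta q+1)XY_d-\eta\int(u\cdot\nabla W)X-\frac1{\sigma R_c}\int(u\cdot\nabla v)\cdot Y .
$$
Because $0\le\eta q\le1$, (6.8) applied to $(\sqrt\eta X,Y_d)$ on each cross section bounds the first term on the right by $\mathcal G+\gamma J$. This term is also at most $CJ$, and hence at most $(1-\epsilon)\mathcal G+(\gamma+C\epsilon)J$. By the embedding $H^1\subset L^4$, the other two terms are bounded by
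$$
C|U|\big(|U|+\sqrt{\mathcal G+J}\big)\sqrt{\mathcal G+J}\le\epsilon(\mathcal G+J)+C_\epsilon|U|^4,
$$
provided $\delta$ is small in terms of $\epsilon$. Thus (6.11) holds in this case too.

Choose $\epsilon$ and then $\delta$ so small that the coefficient of $J$ in (6.11) is at most $\frac54\gamma$. Gronwall's inequality and (6.9) give
$$
J(t_1)\le C\delta^4\int_0^{t_1}\exp\Big(\Big(\frac52-3\Big)\int_t^{t_1}\gamma\Big)dt\le C\delta^4 .
$$
By (6.10), $\|u(t_1)\|\ge C^{-1}\delta-C\delta^2$. Fixing $\delta$ small proves (i).

\subsection{Lower bound on the mixing}

For (ii), we have $\lambda=1$ and $R=\ell$. Let $Z=z/\ell$ and
$$
c_0=\tanh(Z/\eta)+\tfrac12\sech^2(Z/\eta)\cos x .
$$
These data satisfy (2.2), and $I_0=(4\log2-2+\frac16)\eta\ell<\eta\ell$. We first solve the problem on a time interval independent of $\ell$, in an analytic Fourier norm of the kind used in \cite{DR}.

Let $P=(c_x,c_Z)$, and let $\zeta=(k,\xi)\in\mathbb Z\times\R$ be dual to $(x,Z)$. Darcy's law reads
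$$
(\hat u_1,\ \ell^{-1}\hat u_2)=\frac{ik}{k^2+\xi^2/\ell^2}\,(-\hat P_2,\hat P_1),
$$
where the multiplier vanishes for $k=0$ and has modulus at most one. Hence $u\cdot\nabla c=B(P,P)$ for a bilinear map with $|\widehat{B(P,P')}|\le C|\hat P|*|\hat P'|$, and
$$
P_t-P_{xx}-\ell^{-2}P_{ZZ}=-\nabla_{x,Z}B(P,P).
$$
Choose $\rho>0$ with $e^{2\rho|\zeta|}\hat P(0)\in L^1\cap L^2$. For $\beta\ge\rho$, set $t_0=\rho/\beta\le1$ and
$$
P^*(\zeta)=\sup_{0\le t\le t_0}e^{(2\rho-\beta t)|\zeta|}|\hat P(\zeta,t)| .
$$
The heat multiplier is at most one, and $\int_0^t|\zeta|e^{-\beta(t-s)|\zeta|}ds\le1/\beta$. So the starred majorant of the bilinear Duhamel term is at most $C\beta^{-1}P^**P'^*$. By Young's inequality, for a large $\beta$ independent of $\ell$, the Duhamel map is a contraction on a ball in the norm $\|P^*\|_{L^1\cap L^2}$.

Integrating $c_t=(P_1)_x+\ell^{-2}(P_2)_Z-B(P,P)$ in time, we obtain a smooth solution on $[0,t_0]$ with
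$$
\|P\|_{L^\infty}+\|c_t\|_{L^2(dx\,dZ)}\le C .
$$
Since its gradient is bounded, the $L^2$ estimate for the difference shows that every weak solution with the same data agrees with it on $[0,t_0]$.

For all $t$, Plancherel's formula gives
$$
\int_\R f\,dz=\ell\,\|\P(\tilde c\,e_z)\|^2\ge\frac{\ell^2}{C}\int_\R\frac{|\hat c(1,\xi,t)|^2}{1+\xi^2}\,d\xi\ge0 .
$$
The last integral is a fixed positive number at $t=0$. By the bound on $c_t$, it stays above half of that number on a subinterval of $[0,1]$ independent of $\ell$. Assertion (ii) now follows from (5.2), and the proof of Theorem 2.2 is complete. \hfill$\Box$

\end{document}
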